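\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
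\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Cutoff and entropic Ricci curvature]{Cutoff for Markov chains with non-negative entropic Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the width of the total variation mixing window of a finite reversible Markov chain with non-negative entropic Ricci curvature, from an arbitrary starting point. Let $1/\Delta$ be the smallest non-zero jump rate. Cutoff occurs if the mixing time is large compared to $\log\Delta$ times the relaxation time, or to $\log\log\Delta$ times the decay time of the entropy. Both conditions are optimal. If the curvature is at least $\kappa>0$, the width is at most $(\log\log\Delta+O(1))/2\kappa$, and the leading constant cannot be improved. In particular, uniformly positive entropic curvature and a diverging mixing time do not imply cutoff.
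\end{abstract}

\maketitle

\section{Introduction}

A sequence of Markov chains exhibits \emph{cutoff} if its distance to equilibrium drops from almost $1$ to almost $0$ within a period that is negligible compared to the mixing time. Many examples are known \cite{Dia96,LP17}, and a basic problem is to find conditions that imply cutoff without requiring a computation of the mixing time. A necessary condition, proposed as a criterion by Peres, is the \emph{product condition}: the mixing time should be much larger than the relaxation time. Examples of Aldous and Pak show that it is not sufficient \cite[Chapter 18]{LP17}.

Salez \cite{Sal24} discovered that a strengthened product condition is sufficient for chains with non-negative curvature, in the sense of either Ollivier or Bakry--\'Emery. There is a third standard notion of curvature for Markov chains, the \emph{entropic Ricci curvature} \cite{Ma11,EM12,Mie13}, which is the discrete counterpart of the definition of Lott, Sturm and Villani. It can differ substantially from the other two \cite{KLMP24}. To the best of our knowledge it has remained open whether it leads to a cutoff criterion. The difficulty is that the existing proofs rest on a concentration inequality for the law of the chain at time $t$. Such inequalities are derived from pointwise gradient bounds, whereas the gradient bound supplied by entropic curvature is vacuous at Dirac masses.

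In this paper we prove cutoff criteria under entropic curvature, and we determine exactly by how much the product condition has to be strengthened.

\subsection*{Notation}

Throughout, $\cX$ is a finite set with at least two points, and $K$ is an irreducible Markov kernel on $\cX$, reversible with respect to a probability measure $\pi$. We work in continuous time and put $P_t=e^{t(K-I)}$. We write $\cP(\cX)$ for the set of probability densities with respect to $\pi$, and $\cP_*(\cX)$ for the strictly positive ones.

Given a starting point $o\in\cX$, let $\mu_t=P_t(o,\cdot)$ and $\rho_t=\mu_t/\pi$, so that $\rho_{t+s}=P_s\rho_t$. The total variation distance to equilibrium and the mixing times are
\begin{align*}
 d_o(t)&=\frac12\sum_{x\in\cX}|\rho_t(x)-1|\,\pi(x)\;,\\
 t_o(\eps)&=\inf\{t\ge0: d_o(t)\le\eps\}\;,\qquad \tmix(\eps)=\max_{o\in\cX}t_o(\eps)\;.
\end{align*}
If $\eps$ is omitted, it equals $\frac14$. A sequence of chains with given starting points has cutoff if $t_o(1-\eps)/t_o(\eps)\to1$ for all $\eps\in(0,\frac12)$. It has \emph{worst-case cutoff} if the same holds for $\tmix$.

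The relaxation time $\trel$ is the inverse of the spectral gap of $I-K$. The entropy of a density is $\cH(\rho)=\sum_x\pi(x)\rho(x)\log\rho(x)$, and $\tent$ denotes the smallest constant such that
\begin{align*}
 \cH(P_t\rho)\le e^{-t/\tent}\,\cH(\rho)\qquad\text{for all }\rho\in\cP(\cX),\ t\ge0\;.
\end{align*}
This is the inverse of the modified logarithmic Sobolev constant \cite{BT06}. Linearising around $\rho=1$, and using that the spectrum of $I-K$ lies in $[0,2]$, one finds
\begin{align}\label{eq:trivial}
 \tent\ge\tfrac12\trel\ge\tfrac14\;.
\end{align}
Finally we set
\begin{align*}
 \Delta:=\max\Big\{\frac1{K(x,y)}\ :\ x\ne y,\ K(x,y)>0\Big\}\;,\qquad \Lambda:=1+\log\Delta\;.
\end{align*}
For simple random walk on a graph, $\Delta$ is the maximal degree.

\subsection*{Entropic Ricci curvature}

Let $\theta(a,b)=\int_0^1a^rb^{1-r}\dd r$ be the logarithmic mean. For $\rho\in\cP_*(\cX)$ and $\psi\in\R^\cX$ put
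\begin{align*}
 \cA(\rho,\psi)&=\frac12\sum_{x,y\in\cX}(\psi(x)-\psi(y))^2\,\theta(\rho(x),\rho(y))\,K(x,y)\pi(x)\;,\\
 \cB(\rho,\psi)&=\frac12\,\ddt\Big|_{t=0}\big[\cA(P_t\rho,\psi)-\cA(\rho,P_t\psi)\big]\;.
\end{align*}
The form $\cA$ defines the transport metric $\cW$ of Maas \cite{Ma11}, for which $P_t$ is the gradient flow of $\cH$; see also \cite{Mie13}. One writes $\Ric(K)\ge\kappa$ if $\cH$ is $\kappa$-convex along $\cW$-geodesics. We shall use two results of Erbar and Maas \cite[Theorems 4.5 and 7.4]{EM12}. Firstly, $\Ric(K)\ge\kappa$ if and only if
\begin{align}\label{eq:bochner}
 \cB(\rho,\psi)\ge\kappa\,\cA(\rho,\psi)\qquad\text{for all }\rho\in\cP_*(\cX),\ \psi\in\R^\cX\;.
\end{align}
Secondly,
\begin{align}\label{eq:mlsi}
 \Ric(K)\ge\kappa>0\quad\Longrightarrow\quad\tent\le\frac1{2\kappa}\;.
\end{align}

The entropic curvature is non-negative for symmetric walks on abelian groups, for conjugacy-invariant symmetric walks on general groups, and for classes of birth and death chains, zero-range processes and weakly interacting spin systems \cite{EM12,Mie13,FM16,EHMT17}.

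\subsection*{The mixing window}

Our first result bounds the width of the window.

\begin{theorem}\label{thm:window}
For each $\eps\in(0,\frac12)$ there is a constant $C_\eps$, depending only on $\eps$, with the following property. Suppose that $\Ric(K)\ge0$, let $o\in\cX$, and set $T=t_o(\eps)$ and $w=t_o(\eps)-t_o(1-\eps)$. Then:
\begin{enumerate}
\item $w\le C_\eps\sqrt{\Lambda\,\trel\,T}$\;;
\item $w\le\tent\big(\log(1+\Lambda T/\tent)+C_\eps\big)$\;;
\item if $\Ric(K)\ge\kappa>0$, then $w\le\dfrac{\log\Lambda+C_\eps}{2\kappa}$\;.
\end{enumerate}
The same bounds hold with $\tmix$ in place of $t_o$.
\end{theorem}

\begin{corollary}[Cutoff criteria]\label{cor:cutoff}
A sequence of chains with $\Ric\ge0$ and arbitrary starting points has cutoff as soon as
\begin{align}\label{eq:criteria}
 \frac{t_o}{\trel\,\Lambda}\to\infty\qquad\text{or}\qquad\frac{t_o}{\tent\,(1+\log\Lambda)}\to\infty\;.
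\end{align}
With $\tmix$ in place of $t_o$, each condition implies worst-case cutoff. If $\Delta$ is bounded along the sequence, worst-case cutoff occurs if and only if $\tmix/\trel\to\infty$.
\end{corollary}

Our second result shows that the dependence on $\Delta$ is the correct one. The symbol $\asymp$ means that the ratio of the two sides stays between positive constants along the sequence.

\begin{theorem}[Optimality]\label{thm:optimal}\mbox{}
\begin{enumerate}
\item There is a sequence of chains with $\Ric\ge0$ and without worst-case cutoff, for which $\Lambda\to\infty$ and $\tmix\asymp\trel\,\Lambda$.
\item For every $c<1$ there are $\kappa>0$, $\eps\in(0,\frac12)$, and a sequence of chains with $\Ric\ge\kappa$ and without worst-case cutoff, for which $\Lambda\to\infty$, $\tmix\asymp\tent\log\Lambda$, and
\begin{align*}
 \tmix(\eps)-\tmix(1-\eps)\ge c\,\frac{\log\Lambda}{2\kappa}\;.
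\end{align*}
\end{enumerate}
\end{theorem}

Thus neither $\Lambda$ nor $\log\Lambda$ in \eqref{eq:criteria} can be replaced by a function of smaller order. Moreover, the factor $\frac12$ in front of $\kappa^{-1}\log\Lambda$ in Theorem \ref{thm:window}(3) cannot be replaced by a smaller absolute constant.

\begin{remark*}[Where $\Delta$ enters]
We shall show that $\mu_t$ satisfies a Poincar\'e inequality, up to a small additive error, with $\cA(\rho_t,\cdot)$ in the role of the Dirichlet form. This is the only step in which $\Delta$ appears. The identity $\theta(a,b)(\log a-\log b)=a-b$ then converts the inequality into a bound on the window without further loss.
\end{remark*}

\subsection*{Other notions of curvature}

Under non-negative Ollivier or Bakry--\'Emery curvature, the criterion of \cite{Sal24} reads $\tmix\gg(\trel\log\Delta)^2$. Pedrotti and Salez \cite{PS25a} obtained a criterion for non-negatively curved chains in terms of the modified logarithmic Sobolev constant, with a doubly logarithmic correction. The second condition in \eqref{eq:criteria} is its entropic analogue.

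For non-negatively curved diffusions, Salez \cite{Sal25} showed that the product condition itself is sufficient, and a transport proof was given in \cite{PS25b}. Theorem \ref{thm:window}(1) has the same form as the window bound for diffusions, up to the factor $\Lambda$.

More recently, Pedrotti and Salez \cite{PS26} bounded the window of a general Markov process in terms of the Poincar\'e constants of the laws $\mu_t$. Under a Bakry--\'Emery lower bound $\kappa>0$ this gives a width $O(1/\kappa)$, independently of $\Delta$. Theorem \ref{thm:optimal}(2) shows that the corresponding statement for entropic curvature is false. The strategy of Section \ref{sec:window}, which is to apply a Poincar\'e inequality for $\mu_t$ to a function of $\rho_t$ and to integrate in time, comes from \cite{Sal25,PS25a,PS26}.

\subsection*{Structure of the paper}
In Section \ref{sec:example} we analyse an explicit family of chains and prove Theorem \ref{thm:optimal}. Section \ref{sec:poincare} establishes the Poincar\'e inequality for $\mu_t$, and Section \ref{sec:window} deduces Theorem \ref{thm:window} and Corollary \ref{cor:cutoff}. Elementary facts about $\theta$ are collected in Appendix \ref{sec:mean}.

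\section{Analysis of a birth and death chain with resetting}\label{sec:example}

Following the idea of Pak's example \cite[Chapter 18]{LP17}, we destroy cutoff by resampling the state from $\pi$ at a rate comparable to the inverse mixing time. The main task is to show that this can be done while keeping the entropic curvature of order one.

\subsection*{The chain}

Let $n\ge2$, $\cX=\{0,\dots,n\}$ and $\eta=1/n$. Given numbers $\log4\le h_1\le\dots\le h_n$, put $V_k=h_1+\dots+h_k$ and $V_0=0$, and let $\pi_k$ be proportional to $e^{-V_k}$. Then
\begin{align}\label{eq:pi}
 \tfrac12e^{-V_k}\le\pi_k\le e^{-V_k}\le4^{-k}\;.
\end{align}
Set $\beta_k=e^{-h_{k+1}}$ for $k<n$ and $\beta_n=0$, and define
\begin{align*}
 L_0f(k)&=\one_{\{k\ge1\}}\big(f(k-1)-f(k)\big)+\beta_k\big(f(k+1)-f(k)\big)\;,\\
 L&=L_0+\eta(\Pi-I)\;,\qquad K=I+\tfrac12L\;,
\end{align*}
where $\Pi f=\sum_k\pi_kf(k)$. The total jump rate of $L$ is at most $2$, so $K$ is a Markov kernel. It is reversible with respect to $\pi$. Its smallest off-diagonal entry is $K(0,n)=\eta\pi_n/2$, hence
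\begin{align}\label{eq:Lambda}
 \Lambda=V_n+O(\log n)\;.
\end{align}

\begin{lemma}\label{lem:mixing}
We have $\trel\le8$. For any choice of the $h_k$, possibly depending on $n$, and for fixed $\eps<1/e$,
\begin{align*}
 (2-o(1))\,n\le\tmix(\eps)\le2n\log\frac1\eps\;,\qquad
 \tmix(1-\eps)\le2n\log\frac1{1-\eps}
\end{align*}
as $n\to\infty$. In particular, $\tmix\asymp n$ and there is no worst-case cutoff.
\end{lemma}

\begin{proof}
For $f\in\R^\cX$ let $S=\sum_k\pi_k(f(k)-f(0))^2$, and let $E=\sum_{k\ge1}\pi_k(f(k)-f(k-1))^2$ be the Dirichlet form of $L_0$. Since $\pi_k\le\pi_{k-1}/4$, we have $S\le2E+S/2$. Thus $\Var_\pi(f)\le S\le4E$, which gives $\trel\le8$.

The upper bounds on the mixing times follow from
\begin{align}\label{eq:reset}
 P_{2t}-\Pi=e^{-\eta t}\big(e^{tL_0}-\Pi\big)\;.
\end{align}
For the lower bound, fix $s<1$ and run the chain with generator $L_0$ from $n$ up to time $sn$. Its number of downward jumps is dominated by a Poisson variable with mean $sn$. With probability tending to $1$ it therefore ends in $\{k\ge(1-s)n/2\}$. The $\pi$-measure of this set tends to $0$ by \eqref{eq:pi}. Hence \eqref{eq:reset} yields $d_n(2sn)\to e^{-s}>\eps$.
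\end{proof}

\subsection*{Curvature}

The aim of this subsection is the following estimate.

\begin{proposition}\label{prop:curvature}\mbox{}
\begin{enumerate}
\item For any choice of the $h_k$ we have $\Ric(K)\ge0$.
\item Let $1<\alpha<M$ and $h_k=nM^k$. For all sufficiently large $n$,
\begin{align*}
 \Ric(K)\ge\frac14\Big(1-\frac1\alpha-\frac\alpha n\Big)\;.
\end{align*}
\end{enumerate}
\end{proposition}

We first write $\cB$ as a sum of non-negative terms. For this we use coupling rates, in the manner of Conforti \cite{Con22} and Pedrotti \cite{Ped25}. Consider two weighted families of pairs:
\begin{align*}
 Z_1&=\{(k,k-1):1\le k\le n\}\;,&\omega(k,k-1)&=\pi_k\;,\\
 Z_2&=\{(k,j):0\le j<k\le n\}\;,&\omega(k,j)&=\eta\pi_k\pi_j\;.
\end{align*}
Let $Z$ be their disjoint union, and let $Z_0=\{(x,x):x\in\cX\}$. For $i=1,2$ we define rates $c(z,z')$ from $z\in Z_i$ to $z'\in Z_i\cup Z_0$ as follows. Rates with the same target are added.
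\begin{itemize}
\item A pair $(k,k-1)\in Z_1$ jumps at rate $1$ to $(k-1,k-2)$, or to $(0,0)$ if $k=1$. It jumps at rate $\beta_k$ to $(k+1,k)$, and at rate $\beta_{k-1}-\beta_k$ to $(k,k)$.
\item The two coordinates of a pair in $Z_2$ jump independently according to $L_0$.
\item In addition, every pair in $Z$ jumps to $(x,x)$ at rate $\eta\pi_x$, for each $x\in\cX$.
\end{itemize}
Each coordinate then has generator $L$, and
\begin{align}\label{eq:pair-rev}
 \omega(z)c(z,z')=\omega(z')c(z',z)\qquad\text{for }z,z'\in Z\;.
\end{align}

Fix $\rho\in\cP_*(\cX)$ and $\psi\in\R^\cX$. For $z=(k,j)$ and $z'=(k',j')$ put
\begin{align*}
 g(z)&=\psi(k)-\psi(j)\;,\qquad v(z)=\theta(\rho(k),\rho(j))\;,\qquad W(z)=\omega(z)v(z)\;,\\
 D(z,z')&=\rho(k')\,\partial_1\theta(\rho(k),\rho(j))+\rho(j')\,\partial_2\theta(\rho(k),\rho(j))\;,\\
 Q(z)&=\omega(z)\sum_{z'\in Z_0}c(z,z')D(z,z')\;.
\end{align*}
Since $\theta$ is concave and homogeneous of degree one, we have $D(z,z)=v(z)$ and $D(z,z')\ge v(z')$.

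\begin{lemma}\label{lem:identity}
We have $2\cA(\rho,\psi)=\sum_{z\in Z}W(z)g(z)^2$ and
\begin{align*}
 8\cB(\rho,\psi)&=\sum_{z\in Z}Q(z)g(z)^2
  +\sum_{z,z'\in Z}\omega(z)c(z,z')\big(D(z,z')-v(z')\big)g(z)^2\\
 &\qquad+\sum_{z\in Z,\ z'\in Z\cup Z_0}W(z)c(z,z')\big(g(z')-g(z)\big)^2\;.
\end{align*}
All terms in these sums are non-negative.
\end{lemma}

\begin{proof}
The first identity holds because $2\pi_kK(k,j)=\pi_k\one_{\{j=k-1\}}+\eta\pi_k\pi_j$ for $j<k$.

If $\rho$ and $\psi$ evolve under $e^{tL}=P_{2t}$, the derivatives of $v(z)$ and $g(z)$ at $t=0$ are $\sum_{z'}c(z,z')(D(z,z')-v(z))$ and $\sum_{z'}c(z,z')(g(z')-g(z))$. Using $-2a(b-a)=(b-a)^2+a^2-b^2$, we obtain
\begin{align*}
 8\cB(\rho,\psi)=\sum_{z,z'}\omega(z)c(z,z')\Big[D(z,z')g(z)^2-v(z)g(z')^2+v(z)\big(g(z')-g(z)\big)^2\Big]\;.
\end{align*}
The middle term vanishes for $z'\in Z_0$. In its remaining part we interchange $z$ and $z'$ by means of \eqref{eq:pair-rev}.
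\end{proof}

Define the \emph{parent} $z^-$ of a pair by $(k,k-1)^-=(k-1,k-2)$ in $Z_1$, with $(1,0)^-=(0,0)$, and by $(k,j)^-=(k-1,j)$ in $Z_2$. Each element of $Z$ is the parent of at most one pair. We always have $c(z,z^-)\ge1$, with equality if $z^-\in Z$. The next lemma shows that the weight of a pair is either negligible compared to the weight of its parent, or controlled by one of the terms in Lemma \ref{lem:identity}.

\begin{lemma}\label{lem:alternative}
Let $1<\alpha<M$ and $h_k=nM^k$. If $n\ge n_0(\alpha,M)$, then for every $\rho\in\cP_*(\cX)$ and every $z\in Z$ with $z^-\in Z$, at least one of the following holds:
\begin{align*}
 &\textup{(a)}\ \ Q(z)\ge2W(z)\;; &&\textup{(b)}\ \ Q(z^-)\ge2\alpha W(z)\;;\\
 &\textup{(c)}\ \ W(z)\le W(z^-)/n\;; &&\textup{(d)}\ \ D(z^-,z)\ge\alpha v(z)\;.
\end{align*}
\end{lemma}

\begin{proof}
We use the functions $p$ and $q$ of Lemma \ref{lem:mean}. Write $z=(k,j)$ and $z^-=(k-1,j')$, so that $k\ge2$, and put
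\begin{align*}
 s=\log\frac{\rho(k)}{\rho(j)}\;,\qquad u=\log\frac{\rho(k-1)}{\rho(j')}\;.
\end{align*}
Suppose that (a), (b) and (c) fail. We claim that
\begin{align}\label{eq:claim}
 s\ge\alpha(u_++4)\;.
\end{align}
This implies (d), since Lemma \ref{lem:mean} then gives
\begin{align*}
 D(z^-,z)\ge\rho(k)p(u)\ge\frac{\rho(k)}{u_++4}\ge\frac{\alpha\rho(k)}s\ge\alpha\rho(k)q(s)=\alpha v(z)\;.
\end{align*}
In the proof of \eqref{eq:claim}, all $o(1)$ terms refer to $n\to\infty$. They are uniform in $z$ and $\rho$, because $h_i\ge n$ for all $i$.

Suppose first that $z\in Z_1$. For large $n$ we have $\beta_{i-1}-\beta_i\ge\frac12e^{-h_i}$ for $1\le i\le n$. With $m=\pi_{k-1}\rho(k-1)$ and $y=e^{-h_k}q(-s)$ we can write
\begin{align*}
 W(z)=my\;,\qquad W(z^-)=mq(u)\;.
\end{align*}
Keeping in $Q$ only the jump from $(i,i-1)$ to $(i,i)$, we obtain
\begin{align*}
 Q(z)\ge\tfrac12e^{-h_k}\pi_k\rho(k)q(s)q(-s)=\tfrac12yW(z)\;,\qquad
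 Q(z^-)\ge\tfrac12e^{-h_{k-1}}m\,q(u)q(-u)\;.
\end{align*}
As (a) fails, $y<4$. As (b) fails, it follows that $q(u)q(-u)<16\alpha e^{h_{k-1}}$. By Lemma \ref{lem:mean}(2) this forces $|u|\le(1+o(1))h_{k-1}$. As (c) fails,
\begin{align*}
 e^{s_+}\ge q(-s)>\frac{e^{h_k}q(u)}n\ge\frac{e^{h_k}}{n(1+|u|)}\;.
\end{align*}
Therefore $s\ge(1-o(1))h_k$, and $s-\alpha u_+\ge(M-\alpha-o(1))h_{k-1}$. This proves \eqref{eq:claim}.

Suppose next that $z\in Z_2$. Since $\rho$ is a probability density and $\pi_k\le\pi_j$, both $\pi_k\rho(k)$ and $\pi_k\rho(j)$ are at most $1$. Hence $W(z)\le\eta\pi_j$. The resetting jumps give
\begin{align*}
 Q(z^-)\ge\eta\,\omega(z^-)\,q(u)q(-u)\sum_x\pi_x\rho(x)=\eta^2\pi_{k-1}\pi_j\,q(u)q(-u)\;.
\end{align*}
As (b) fails, \eqref{eq:pi} shows that $q(u)q(-u)<4\alpha n\,e^{V_{k-1}}$. Since $V_{k-1}\le h_k/(M-1)$, we infer that $|u|\le(1+o(1))h_k/(M-1)$. Furthermore $W(z)/W(z^-)=e^{-h_k}q(-s)/q(-u)$. As (c) fails,
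\begin{align*}
 e^{s_+}\ge q(-s)>\frac{e^{h_k}q(-u)}n\ge\frac{e^{h_k+u_+}}{n(1+|u|)}\;.
\end{align*}
Therefore $s\ge u_++(1-o(1))h_k$, and
\begin{align*}
 s-\alpha u_+\ge\Big(1-\frac{\alpha-1}{M-1}-o(1)\Big)h_k\;.
\end{align*}
This proves \eqref{eq:claim} in the second case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curvature}]
Part (1) follows from Lemma \ref{lem:identity} and \eqref{eq:bochner}.

For (2), set $J(z)=W(z)(g(z)-g(z^-))^2$. If $z^-\in Z$, set also $U(z)=\omega(z)(D(z^-,z)-v(z))\ge0$. In that case $\omega(z^-)c(z^-,z)=\omega(z)$ by \eqref{eq:pair-rev}, so Lemma \ref{lem:identity} implies
\begin{align}\label{eq:B-lower}
 8\cB(\rho,\psi)\ge\sum_{z\in Z}\big[J(z)+Q(z)g(z)^2\big]+\sum_{z\in Z:\,z^-\in Z}U(z)g(z^-)^2\;.
\end{align}
Young's inequality gives
\begin{align*}
 \Big(1-\frac1\alpha\Big)W(z)g(z)^2\le J(z)+(\alpha-1)W(z)g(z^-)^2\;.
\end{align*}
In each of the four cases of Lemma \ref{lem:alternative} we thus have
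\begin{align*}
 \Big(1-\frac1\alpha\Big)W(z)g(z)^2&\le J(z)+\frac12Q(z)g(z)^2\\
 &\qquad+\Big[U(z)+\frac12Q(z^-)+\frac\alpha nW(z^-)\Big]g(z^-)^2\;.
\end{align*}
If $z^-\in Z_0$, then $g(z^-)=0$ and the inequality holds without the last line. Summing over $z$ and using \eqref{eq:B-lower}, we arrive at
\begin{align*}
 2\Big(1-\frac1\alpha\Big)\cA(\rho,\psi)\le8\cB(\rho,\psi)+\frac{2\alpha}n\cA(\rho,\psi)\;.
\end{align*}
By \eqref{eq:bochner} this is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
(1) Take $h_k=\log4$. Then $\Ric(K)\ge0$ by Proposition \ref{prop:curvature}, and $\Lambda\asymp n$ by \eqref{eq:Lambda}. Lemma \ref{lem:mixing} and \eqref{eq:trivial} show that $\trel\asymp1$, that $\tmix\asymp n$, and that there is no cutoff.

(2) Since $(1-1/M)/\log M\to1$ as $M\downarrow1$, we can choose $1<\alpha<M$, $0<\kappa<\frac14(1-\frac1\alpha)$ and $\eps<1/e$ such that
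\begin{align}\label{eq:choice}
 4\kappa\big(1+\log(1-\eps)\big)>c\log M\;.
\end{align}
Take $h_k=nM^k$. For large $n$ we have $\Ric(K)\ge\kappa$, and hence $\tent\asymp1$ by \eqref{eq:trivial} and \eqref{eq:mlsi}. By \eqref{eq:Lambda}, $\log\Lambda=(1+o(1))\,n\log M$. Lemma \ref{lem:mixing} shows that $\tmix\asymp n$, that there is no cutoff, and that
\begin{align*}
 \tmix(\eps)-\tmix(1-\eps)\ge2n\big(1+\log(1-\eps)-o(1)\big)\;.
\end{align*}
By \eqref{eq:choice}, the right-hand side exceeds $c\log\Lambda/2\kappa$ for large $n$.
\end{proof}

\section{A Poincar\'e inequality for the heat kernel}\label{sec:poincare}

We return to a general chain and fix a starting point $o$. We write $\osc\psi=\max\psi-\min\psi$ and
\begin{align*}
 \tau_\kappa(t)=\int_0^te^{-2\kappa s}\dd s\le\min\Big\{t,\frac1{2\kappa}\Big\}\qquad(\kappa\ge0)\;.
\end{align*}
This section is devoted to the following inequality.

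\begin{theorem}\label{thm:poincare}
Suppose that $\Ric(K)\ge\kappa\ge0$. For $t\ge1$, $R\ge0$ and $\psi\in\R^\cX$,
\begin{align*}
 \Var_{\mu_t}(\psi)\le2\tau_\kappa(t)\big(\Lambda+1+\log(4+R)\big)\,\cA(\rho_t,\psi)+e^{-R}(\osc\psi)^2\;.
\end{align*}
\end{theorem}

The proof uses two lemmas. The first is the gradient estimate of Erbar and Fathi \cite{EF18}.

\begin{lemma}\label{lem:gradient}
If $\Ric(K)\ge\kappa$ and $0<s\le t$, then
\begin{align*}
 \cA(\rho_s,P_{t-s}\psi)\le e^{-2\kappa(t-s)}\cA(\rho_t,\psi)\;.
\end{align*}
\end{lemma}

\begin{proof}
The derivative of the left-hand side with respect to $s$ is $2\cB(\rho_s,P_{t-s}\psi)$. The result follows from \eqref{eq:bochner} and Gronwall's lemma.
\end{proof}

The second lemma bounds the ratio of the values of $\rho_s$ at neighbouring points. A uniform bound of this kind, involving the diameter, appears in \cite{Sal24}. We only need a bound outside a set of small measure, which allows us to treat all times and all starting points.

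\begin{lemma}\label{lem:ratio}
For $s>0$ and $R\ge0$ there is a set $G_s\subseteq\cX$ with $\mu_s(\cX\setminus G_s)\le e^{-R-s}$ such that
\begin{align*}
 \frac{\rho_s(x)}{\rho_s(y)}\le\Delta\Big(3+\frac{1+R}s\Big)
\end{align*}
whenever $x\in G_s$, $y\ne x$ and $K(x,y)>0$.
\end{lemma}

\begin{proof}
Let $N$ be a Poisson variable with mean $s$, and let $X$ be the position after $N$ steps of the discrete time chain with kernel $K$, started at $o$. Then $X$ has law $\mu_s$. Put $m(x)=\E[N\mid X=x]$. Since $K^{i+1}(o,y)\ge K^i(o,x)K(x,y)$, Jensen's inequality gives
\begin{align*}
 \mu_s(y)&\ge K(x,y)\sum_{i\ge0}e^{-s}\frac{s^{i+1}}{(i+1)!}K^i(o,x)\\
 &=K(x,y)\,\mu_s(x)\,\E\Big[\frac s{N+1}\,\Big|\,X=x\Big]\ge K(x,y)\,\mu_s(x)\,\frac s{1+m(x)}\;.
\end{align*}
By reversibility this reads $\rho_s(y)\ge K(y,x)\rho_s(x)\,s/(1+m(x))$. The asserted ratio bound therefore holds on $G_s=\{m\le3s+R\}$. Moreover, by the inequalities of Markov and Jensen,
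\begin{align*}
 \mu_s(\cX\setminus G_s)\le e^{-3s-R}\,\E\big[e^{m(X)}\big]\le e^{-3s-R}\,\E\big[e^N\big]=e^{-R-(4-e)s}\le e^{-R-s}\;.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Put $\psi_s=P_{t-s}\psi$. Differentiating $s\mapsto\sum_x\mu_s(x)\psi_s(x)^2$ yields the usual interpolation formula
\begin{align}\label{eq:interpolation}
 \Var_{\mu_t}(\psi)=\int_0^t\sum_{x,y\in\cX}(\psi_s(x)-\psi_s(y))^2\rho_s(x)K(x,y)\pi(x)\dd s\;.
\end{align}
Fix $s\in(0,t]$. Since $\osc\psi_s\le\osc\psi$, the terms with $x\notin G_s$ add up to at most $e^{-R-s}(\osc\psi)^2$.

Now let $x\in G_s$, $y\ne x$ and $K(x,y)>0$. As $t\ge1$, we have $3+(1+R)/s\le(4+R)t/s$. Lemmas \ref{lem:ratio} and \ref{lem:mean}(4) thus give
\begin{align*}
 \rho_s(x)\le F(s)\,\theta(\rho_s(x),\rho_s(y))\;,\qquad F(s):=\Lambda+\log\frac{(4+R)t}s\;.
\end{align*}
Hence the terms with $x\in G_s$ add up to at most $2F(s)\cA(\rho_s,\psi_s)$. Inserting both bounds in \eqref{eq:interpolation} and applying Lemma \ref{lem:gradient}, we obtain
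\begin{align*}
 \Var_{\mu_t}(\psi)\le2\cA(\rho_t,\psi)\int_0^te^{-2\kappa(t-s)}F(s)\dd s+e^{-R}(\osc\psi)^2\;.
\end{align*}
The first factor in the integrand is non-decreasing and the second is decreasing. By Chebyshev's integral inequality, the integral is at most
\begin{align*}
 \frac{\tau_\kappa(t)}t\int_0^tF(s)\dd s=\tau_\kappa(t)\big(\Lambda+\log(4+R)+1\big)\;.
\end{align*}
\end{proof}

\section{The width of the mixing window}\label{sec:window}

In this section we assume that $\Ric(K)\ge\kappa\ge0$. We fix $o\in\cX$ and $\eps\in(0,\frac12)$, and let $T$ and $w$ be as in Theorem \ref{thm:window}. We shall show that soon after time $t_o(1-\eps)$, most of the mass of $\mu_t$ lies in a set where $\rho_t$ is moderately large at most. From that moment on, either the spectral gap or the decay of entropy completes the mixing.

\subsection*{A truncated logarithm}

For $b>0$ and $r\ge0$ let $\phi_b(r)=\min\{1,(\log r)_+/b\}$.

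\begin{lemma}\label{lem:budget}
We have $\displaystyle\int_0^\infty\cA(\rho_t,\phi_b\circ\rho_t)\dd t\le\frac1b$.
\end{lemma}

\begin{proof}
The function $\phi_b$ is non-decreasing, and it is $\frac1b$-Lipschitz as a function of $\log r$. Since $\theta(r,r')(\log r-\log r')=r-r'$, it follows that
\begin{align*}
 \theta(r,r')\big(\phi_b(r)-\phi_b(r')\big)^2\le\frac1b(r-r')\big(\phi_b(r)-\phi_b(r')\big)
\end{align*}
for $r,r'>0$. With $\Phi(r)=\int_0^r\phi_b$ we infer that
\begin{align*}
 \cA(\rho_t,\phi_b\circ\rho_t)\le-\frac1b\,\ddt\sum_{x\in\cX}\Phi(\rho_t(x))\pi(x)\;.
\end{align*}
As $0\le\Phi(r)\le r$, the sum on the right takes values in $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:window}
There is a constant $c_\eps$, depending only on $\eps$, such that for all $b\ge2\log(2/\eps)$,
\begin{align*}
 w\le1+\frac{c_\eps\Lambda\,\tau_\kappa(T)}b+\min\Big\{\trel\,b\,,\ \tent\log\frac{4b}{\eps^2}\Big\}\;.
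\end{align*}
\end{proposition}

\begin{proof}
Put
\begin{align*}
 \delta=\frac{\eps^2}{32}\;,\quad R=\log\frac1\delta\;,\quad C=2\tau_\kappa(T)\big(\Lambda+1+\log(4+R)\big)\;,\quad u=\frac C{b\delta}\;.
\end{align*}
Since $\Lambda\ge1$, we have $u\le c_\eps\Lambda\tau_\kappa(T)/b$ for a suitable $c_\eps$. Let $t_0=\max\{1,t_o(1-\eps)\}$. If $t_0+u\ge T$, then $w\le1+u$ and we are done.

Otherwise $u>0$, and Lemma \ref{lem:budget} provides a time $t\in[t_0,t_0+u]$ at which $\psi=\phi_b\circ\rho_t$ satisfies $\cA(\rho_t,\psi)\le1/(bu)=\delta/C$. As $1\le t\le T$ and $\osc\psi\le1$, Theorem \ref{thm:poincare} gives
\begin{align}\label{eq:small-var}
 \Var_{\mu_t}(\psi)\le2\delta\;.
\end{align}

Since $d_o(t)\le1-\eps$, Markov's inequality shows that
\begin{align*}
 \eps\le\sum_{x}\min\{\rho_t(x),1\}\pi(x)\le\mu_t(\rho_t\le2/\eps)+\pi(\rho_t>2/\eps)\le\mu_t(\rho_t\le2/\eps)+\frac\eps2\;.
\end{align*}
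By the assumption on $b$, it follows that $\mu_t(\psi\le\frac12)\ge\eps/2$. Let $a=\mu_t(\rho_t\ge e^b)=\mu_t(\psi=1)$. Writing the variance as half the mean square difference of two independent copies, we find
\begin{align*}
 \Var_{\mu_t}(\psi)\ge\tfrac14\,\mu_t(\psi\le\tfrac12)\,\mu_t(\psi=1)\ge\frac{\eps a}8\;.
\end{align*}
Together with \eqref{eq:small-var} this yields $a\le\eps/2$.

The density $\sigma=(1-a)^{-1}\rho_t\one_{\{\rho_t<e^b\}}$ is bounded by $2e^b$, and the measure $\sigma\pi$ is at total variation distance $a$ from $\mu_t$. Consequently, for $s\ge0$,
\begin{align*}
 d_o(t+s)\le\frac\eps2+\frac12\|P_s\sigma-1\|_{L^1(\pi)}\;.
\end{align*}
We have $\Var_\pi(\sigma)\le2e^b$ and $\cH(\sigma)\le b+\log2\le2b$. The inequalities of Cauchy--Schwarz and Pinsker therefore give
\begin{align*}
 \frac12\|P_s\sigma-1\|_{L^1(\pi)}\le\min\Big\{e^{b/2-s/\trel},\ \sqrt{b\,e^{-s/\tent}}\Big\}\;.
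\end{align*}
This is at most $\eps/2$ for $s=\trel b$, and also for $s=\tent\log(4b/\eps^2)$. For either value of $s$ we conclude that $T\le t+s\le t_o(1-\eps)+1+u+s$.
\end{proof}

\subsection*{Cutoff}

It remains to choose the parameter $b$.

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $b_0=2\log(2/\eps)$. We apply Proposition \ref{prop:window} three times, absorbing the additive term $1$ by means of \eqref{eq:trivial}. The constant $C_\eps$ may change from line to line.

(1) Take $\kappa=0$ and $b=b_0+\sqrt{\Lambda T/\trel}$. Then
\begin{align*}
 w\le C_\eps\big(\trel+\sqrt{\Lambda\trel T}\big)\;,
\end{align*}
which gives the result if $\trel\le T$. If $\trel>T$, then $w\le T\le\sqrt{\Lambda\trel T}$.

(2) Take $\kappa=0$ and $b=b_0(1+\Lambda T/\tent)$. Then
\begin{align*}
 w\le\tent\Big(4+c_\eps+\log\frac{4b_0}{\eps^2}+\log\Big(1+\frac{\Lambda T}{\tent}\Big)\Big)\;.
\end{align*}

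(3) Take $b=b_0\Lambda$. Both $\tau_\kappa(T)$ and $\tent$ are at most $1/2\kappa$, the latter by \eqref{eq:mlsi}. Hence
\begin{align*}
 w\le\frac1{2\kappa}\Big(4+c_\eps+\log\frac{4b_0}{\eps^2}+\log\Lambda\Big)\;.
\end{align*}

For the worst-case bounds, choose $o$ with $t_o(\eps)=\tmix(\eps)$ and use that $t_o(1-\eps)\le\tmix(1-\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
By monotonicity it suffices to consider $\eps\le\frac14$, in which case $T\ge t_o$. Theorem \ref{thm:window} gives
\begin{align*}
 \frac wT\le C_\eps\sqrt{\frac{\Lambda\trel}T}\qquad\text{and}\qquad
 \frac wT\le\frac{\tent}T\Big(\log\Lambda+\log\Big(1+\frac T{\tent}\Big)+C_\eps\Big)\;.
\end{align*}
Under either condition in \eqref{eq:criteria}, the corresponding bound tends to $0$. The same argument applies to $\tmix$.

It remains to recall why worst-case cutoff implies the product condition. Evaluating an eigenfunction for the spectral gap at a point where its modulus is maximal shows that $2\max_od_o(t)\ge e^{-t/\trel}$. Hence $\tmix(\eps)\ge\trel\log\frac1{2\eps}$. Under cutoff $\tmix(\eps)/\tmix\to1$ for every $\eps$, and therefore $\tmix/\trel\to\infty$.
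\end{proof}

\appendix

\section{Some properties of the logarithmic mean}\label{sec:mean}

As an average of weighted geometric means, $\theta$ is concave, non-decreasing in each variable, and homogeneous of degree one. For $s\in\R$ put
\begin{align*}
 q(s)=\int_0^1e^{-rs}\dd r=\frac{1-e^{-s}}s\;,\qquad
 p(s)=\int_0^1(1-r)e^{-rs}\dd r=\frac{s-1+e^{-s}}{s^2}\;.
\end{align*}

\begin{lemma}\label{lem:mean}
Let $a,b>0$ and $s=\log(a/b)$.
\begin{enumerate}
\item We have $\theta(a,b)=aq(s)=bq(-s)$, and
\begin{align*}
 \partial_1\theta(a,b)=p(s)\;,\qquad\partial_1\theta(a,b)+\partial_2\theta(a,b)=q(s)q(-s)\;.
\end{align*}
\item $\dfrac{e^{s_+}}{1+|s|}\le q(-s)\le e^{s_+}$. In particular, $q(s)q(-s)\ge\dfrac{e^{|s|}}{(1+|s|)^2}$.
\item $p(s)\ge1/(s_++4)$, and $q(s)\le1/s$ if $s>0$.
\item $a\le(1+s_+)\,\theta(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas for $\theta$ and $\partial_1\theta$ follow from the integral defining $\theta$. By symmetry $\partial_2\theta(a,b)=p(-s)$, and both $p(s)+p(-s)$ and $q(s)q(-s)$ equal $2(\cosh s-1)/s^2$. This proves (1).

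For $s\ge0$, the inequality $e^s\ge1+s$ gives $1/(1+s)\le q(s)\le1$. Together with $q(-s)=e^sq(s)$ this proves (2). Since $q(s)\ge1$ for $s\le0$, it also proves (4).

Finally, $p$ is decreasing, and for $S\ge2$ we have $p(S)\ge(S-1)/S^2\ge1/(S+2)$. Taking $S=s_++2$ gives the first part of (3). The second part is clear from the formula for $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT06} S.~G. Bobkov and P.~Tetali, \emph{Modified logarithmic Sobolev inequalities in discrete settings}, J. Theoret. Probab. \textbf{19} (2006), 289--336.

\bibitem{Con22} G.~Conforti, \emph{A probabilistic approach to convex $(\phi)$-entropy decay for Markov chains}, Ann. Appl. Probab. \textbf{32} (2022), 932--973.

\bibitem{Dia96} P.~Diaconis, \emph{The cutoff phenomenon in finite Markov chains}, Proc. Nat. Acad. Sci. U.S.A. \textbf{93} (1996), 1659--1664.

\bibitem{EF18} M.~Erbar and M.~Fathi, \emph{Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature}, J. Funct. Anal. \textbf{274} (2018), 3056--3089.

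\bibitem{EHMT17} M.~Erbar, C.~Henderson, G.~Menz, and P.~Tetali, \emph{Ricci curvature bounds for weakly interacting Markov chains}, Electron. J. Probab. \textbf{22} (2017), no.~40.

\bibitem{EM12} M.~Erbar and J.~Maas, \emph{Ricci curvature of finite Markov chains via convexity of the entropy}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 997--1038.

\bibitem{FM16} M.~Fathi and J.~Maas, \emph{Entropic Ricci curvature bounds for discrete interacting systems}, Ann. Appl. Probab. \textbf{26} (2016), 1774--1806.

\bibitem{KLMP24} S.~Kamtue, S.~Liu, F.~M\"unch, and N.~Peyerimhoff, \emph{Entropic curvature not comparable to other curvatures -- or is it?}, preprint (2024).

\bibitem{LP17} D.~A. Levin and Y.~Peres, \emph{Markov chains and mixing times}, second ed., American Mathematical Society, Providence, RI, 2017.

\bibitem{Ma11} J.~Maas, \emph{Gradient flows of the entropy for finite Markov chains}, J. Funct. Anal. \textbf{261} (2011), 2250--2292.

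\bibitem{Mie13} A.~Mielke, \emph{Geodesic convexity of the relative entropy in reversible Markov chains}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 1--31.

\bibitem{Ped25} F.~Pedrotti, \emph{Contractive coupling rates and curvature lower bounds for Markov chains}, Ann. Appl. Probab. \textbf{35} (2025).

\bibitem{PS25a} F.~Pedrotti and J.~Salez, \emph{A new cutoff criterion for non-negatively curved chains}, preprint (2025).

\bibitem{PS25b} F.~Pedrotti and J.~Salez, \emph{A transport approach to the cutoff phenomenon}, preprint (2025).

\bibitem{PS26} F.~Pedrotti and J.~Salez, \emph{The local product condition implies cutoff}, preprint (2026).

\bibitem{Sal24} J.~Salez, \emph{Cutoff for non-negatively curved Markov chains}, J. Eur. Math. Soc. \textbf{26} (2024), 4375--4392.

\bibitem{Sal25} J.~Salez, \emph{Cutoff for non-negatively curved diffusion processes}, preprint (2025).

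\end{thebibliography}

\end{document}
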